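\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\bar}{\overline}
\newcommand{\C}{\mathbb C}
\newcommand{\Cn}{\mathbb C^n}
\newcommand{\deebar}{\overline\partial}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\Hp}{\mathbf H^p}
\newcommand{\hp}{\mathcal H^p}
\newcommand{\Oh}{\mathcal O(\bar D)}
\newcommand{\av}{\langle v\rangle}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Hardy spaces on Lipschitz domains]{Approximation in Hardy spaces of holomorphic functions for Lipschitz domains in $\Cn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that functions holomorphic near the closure are dense in $A(D)$, and in the Hardy spaces for all $0<p<\infty$, whenever $D$ is a small Lipschitz perturbation of a strongly pseudoconvex domain. The domain $D$ need not be pseudoconvex. Without any smallness, we obtain density in $A(D)$ and for $2\le p<\infty$ on all strongly pseudoconvex domains of class $C^{1,1-2/n}$, which means Lipschitz when $n=2$. By contrast, in every class larger than $C^{1,1}$ the Cauchy--Szeg\H o projection can be unbounded on $L^p$ for all $p\ne2$.
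\end{abstract}
\maketitle

\section{Introduction}

This paper asks how much boundary regularity is needed for holomorphic approximation on a bounded domain $D\subset\Cn$, $n\ge2$. We write $A(D)$ for the functions holomorphic in $D$ and continuous on $\bar D$, and $\Oh$ for those holomorphic near $\bar D$.

For strongly pseudoconvex domains, the density of $\Oh$ in $A(D)$ is the theorem of Henkin, Kerzman and Lieb; see \cite{HL} for boundaries of class $C^2$ and \cite{FFW} for the history. Lanzani and Stein \cite{LS1} proved density in the Hardy spaces, $1<p<\infty$, for the class $C^2$. In \cite{LS2} they showed that the Cauchy--Szeg\H o projection is bounded on $L^p$ in that class.

\smallskip
Three obstacles appear below $C^2$.

First, the holomorphic Cauchy kernels used in these proofs come from the Levi polynomial, which is no longer defined. The related estimates for $\deebar$ are known for $C^2$ boundaries, and for $C^{1,1}$ boundaries under a stronger convexity assumption; see \cite{GL} and the account in \cite{Y}.

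Second, even when convexity supplies a kernel, its Cauchy transform can be unbounded on $L^p$ in the class $C^{2-\epsilon}$ \cite{LS3}.

Third, small Lipschitz perturbations destroy pseudoconvexity, and with it the solvability of $\deebar$. What survives is approximation by dilations on star-shaped domains and, more generally, the use of a transversal holomorphic vector field as in \cite{FN}. A strongly pseudoconvex domain need not carry such a field.

\smallskip
Our results show that approximation persists well beyond the range of the $L^p$ theory of these integrals.
\begin{itemize}
\item On every small Lipschitz perturbation $D$ of a strongly pseudoconvex $C^2$ domain there are linear approximating operators with values in $\Oh$, dominated pointwise by the non-tangential maximal function. Hence $\Oh$ is dense in $A(D)$ and in the Hardy spaces for all $0<p<\infty$ (Theorem \ref{T:main}). No convexity of $D$ is assumed.
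\item[]
\item On every strongly pseudoconvex domain of class $C^{1,1-2/n}$, the class $\Oh$ is dense in $A(D)$ and in the Hardy spaces for $2\le p<\infty$ (Theorem \ref{T:rough}). In $\C^2$ a Lipschitz boundary is enough.
\item[]
\item The $L^p$ theorem for the Cauchy--Szeg\H o projection fails, for all $p\neq2$, in every class defined by a modulus of continuity of the gradient that is weaker than Lipschitz (Theorem \ref{T:szego}).
\end{itemize}

\smallskip
For the first result we regard the Cauchy--Fantappi\`e kernel as a holomorphic form of top degree on the space of pointed complex hyperplanes. The contour may then move with the evaluation point without loss of holomorphy. A suitable contour lies in an approach region, and on it the kernel has the size of a Euclidean approximate identity. The choice of contour is borrowed from analytic microlocal analysis \cite{Sj}, and the total reality on which it depends is due to Webster \cite{W}.

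The second result follows the classical scheme of translating locally and correcting by $\deebar$. The use of weighted $L^2$ estimates for uniform bounds has a precedent in \cite{Be}, and the combination of the Green function with B\l ocki's inequality has one in \cite{Her}. The third result uses weights with logarithmic poles as in \cite{FS}, tested on monomials as in \cite{Z}.

We do not decide whether density holds on all strongly pseudoconvex Lipschitz domains when $n\ge3$. Nor do we settle the case of general smooth weakly pseudoconvex domains.

\smallskip
Section \ref{S:prelim} fixes the definitions. Section \ref{S:contour} constructs the approximating operators and proves Theorem \ref{T:main}. Section \ref{S:rough} contains Theorem \ref{T:rough}, and Section \ref{S:further} the example for the Cauchy--Szeg\H o projection. A pluripotential estimate needed in Section \ref{S:rough} is proved in the Appendix.

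\section{Preliminaries}\label{S:prelim}

We write $\xi\cdot v=\sum\xi_jv_j$, and identify $\partial\rho$ with the vector $(\partial\rho/\partial z_j)_j$.

\subsection{Two classes of domains}\label{SS:domains}
Let $D_0$ be a bounded domain of class $C^2$ with outer unit normal $\mathbf n$. We call $D$ an {\em $\epsilon$-perturbation} of $D_0$ if
$$bD=\{w+u(w)\mathbf n(w):w\in bD_0\},\qquad \sup|u|+\operatorname{Lip}(u)\le\epsilon .$$
Let $\rho$ be a $C^2$ defining function of $D_0$. For small $\epsilon$ we can then write
\begin{equation}\label{E:pert}
D=\{\rho+\varphi<0\},\qquad \sup|\varphi|+\operatorname{Lip}(\varphi)\le C\epsilon .
\end{equation}
To see this, give $\varphi$ the value $-\rho(w+u(w)\mathbf n(w))$ on the normal through $w$, and cut it off outside a fixed collar.

Next let $0\le\alpha\le1$. A bounded domain $D$ is {\em strongly pseudoconvex of class $C^{1,\alpha}$} if $D=\{\rho<0\}$ for a Lipschitz function $\rho$, defined near $\bar D$, such that:
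\begin{itemize}
\item[(i)] $\rho-c|z|^2$ is plurisubharmonic for some $c>0$;
\item[(ii)] near each point of $bD$ there is a constant vector $\nu$ with $\partial_\nu\rho\le-1$ almost everywhere;
\item[(iii)] if $\alpha>0$, then $\nabla\rho$ is H\"older continuous of order $\alpha$.
\end{itemize}
Thus $\alpha=0$ is the Lipschitz case. For $\rho\in C^1$, condition (ii) only says that $\nabla\rho\ne0$ on $bD$.

\subsection{Hardy spaces}
Let $D$ be a bounded Lipschitz domain with surface measure $d\sigma$. For $w\in bD$ and large $\beta$ put
$$\Gamma(w)=\{z\in D:|z-w|<\beta\dist(z,bD)\},\qquad \N F(w)=\sup_{\Gamma(w)}|F| .$$
For $0<p<\infty$, the space $\Hp(D)$ consists of the holomorphic $F$ with $\N F\in L^p(bD)$. It does not depend on $\beta$ \cite{HMT}, so we enlarge $\beta$ when convenient.

By the local Fatou theorem \cite{HuW}, such an $F$ has a non-tangential limit $\dot F$ almost everywhere. We write $\hp(bD)$ for the space of these limits, with the $L^p(bD)$ (quasi-)norm. For $C^2$ domains and $1<p<\infty$ these are the spaces of \cite{LS1}. The Cauchy--Szeg\H o projection $\mathcal S$ is the orthogonal projection of $L^2(bD,d\sigma)$ onto $\mathcal H^2(bD)$.

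\subsection{Classical tools}
Section \ref{S:contour} relies on the following facts.

\smallskip
(a) {\em Embedding} \cite{F}. Let $D_0$ be strongly pseudoconvex of class $C^2$. There are a Stein neighborhood $X$ of $\bar D_0$, a holomorphic embedding $\psi:X\to\C^N$, and a $C^2$ function $r$ with positive definite real Hessian on a convex neighborhood of $\psi(\bar D_0)$, such that $r\circ\psi$ is a defining function of $D_0$.

(b) {\em Approximation on totally real manifolds} \cite{HW,RS}. A continuous function on a compact totally real $C^1$ submanifold of a complex manifold is a uniform limit of functions holomorphic near the submanifold.

(c) {\em The Cauchy--Fantappi\`e formula} \cite{HL}. Let $G$ be a bounded $C^1$ domain and $z\in G$. Let $P:bG\to\Cn$ be of class $C^1$ with $P(\zeta)\cdot(\zeta-z)\ne0$. For $F$ holomorphic near $\bar G$,
$$F(z)=\int_{bG}F(\zeta)\,\frac{\Theta(P)}{(P\cdot(\zeta-z))^n},$$
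where
$$\Theta(P)=c_n\sum_j(-1)^{j-1}P_j\bigwedge_{k\neq j}dP_k\wedge d\zeta_1\wedge\dots\wedge d\zeta_n .$$

\section{A Cauchy integral with a moving contour}\label{S:contour}

Throughout this section $D_0$ is strongly pseudoconvex of class $C^2$, and $\rho=r\circ\psi$ is given by (a). We fix a small neighborhood $U\Subset X$ of $\bar D_0$, with $\rho>0$ on $\bar U\setminus\bar D_0$.

\subsection{The kernel}
Put $a_j=(\partial r/\partial w_j)\circ\psi$ and
$$g(\zeta,z)=\sum_ja_j(\zeta)\big(\psi_j(\zeta)-\psi_j(z)\big).$$
The convexity of $r$ gives $c_0>0$ with
\begin{equation}\label{E:convex}
2\Re g(\zeta,z)\ge\rho(\zeta)-\rho(z)+c_0|\zeta-z|^2,\qquad \zeta,z\in U .
\end{equation}
Two applications of Hefer's lemma yield holomorphic matrices $B_j$ on $X\times X$ such that, with $v=\zeta-z$,
$$\psi_j(\zeta)-\psi_j(z)=\partial\psi_j(\zeta)\cdot v+B_j(\zeta,z)v\cdot v .$$
Therefore
\begin{equation}\label{E:g}
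g(\zeta,z)=\partial\rho(\zeta)\cdot v+\sum_ja_j(\zeta)\,B_j(\zeta,z)v\cdot v .
\end{equation}

Consider the compact $C^1$ manifold
$$M=\{(\zeta,[\partial\rho(\zeta)]):\zeta\in bD_0\}\subset\Cn\times\mathbb P^{n-1}.$$
It is totally real. Indeed, a complex line tangent to $M$ projects onto a complex tangent line $\C Z$ of $bD_0$, on which the differential of $[\partial\rho]$ is complex linear. This makes $(\sum_k\rho_{j\bar k}\bar Z_k)_j$ proportional to $\partial\rho$, so the Levi form vanishes at $Z$, which is impossible.

Put $\nu=\overline{\partial\rho}/|\partial\rho|^2$ near $bD_0$, so that $\partial\rho\cdot\nu=1$. By (b) there are holomorphic functions $Y:\M\to\Cn$ and $b_j:\M\to\C$, on a neighborhood $\M$ of $M$, which on $M$ are as close as we wish to $\nu(\zeta)$ and $a_j(\zeta)$. For $x=(\zeta,[\xi])\in\M$ and $z\in X$ define
$$P(x,z)=\frac{\xi}{\xi\cdot Y(x)}+\sum_jb_j(x)B_j(\zeta,z)(\zeta-z),\qquad
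\Phi(x,z)=P(x,z)\cdot(\zeta-z).$$
After shrinking $\M$, both are holomorphic in $(x,z)$. Let $C_0=3+\operatorname{diam}U$.

\begin{Lem}\label{L:key}
The functions $Y$, $b_j$ can be chosen so that the following holds for all small $\kappa>0$. Suppose $|\rho(\zeta)|\le C_0\kappa$ and $|\xi-\partial\rho(\zeta)|\le\kappa$. Then $x=(\zeta,[\xi])$ lies in a fixed compact subset of $\M$, the number $\mu=\xi\cdot Y(x)$ satisfies $|\mu-1|\le1/2$, and for $z\in U$
\begin{equation}\label{E:key}
2\Re\big(\mu\Phi(x,z)\big)\ge\rho(\zeta)-\rho(z)+2\Re\big((\xi-\partial\rho(\zeta))\cdot(\zeta-z)\big).
\end{equation}
\end{Lem}
\begin{proof}
Let $0<\theta\le1/2$. By first choosing $Y$, $b_j$, and then $\kappa$, we can arrange that $|\mu-1|\le\theta$ and $|\mu b_j(x)-a_j(\zeta)|\le\theta$. Then \eqref{E:g} gives
$$\mu\Phi(x,z)=g(\zeta,z)+(\xi-\partial\rho(\zeta))\cdot(\zeta-z)+O(\theta|\zeta-z|^2),$$
with a constant depending only on the $B_j$. For small $\theta$, the last term is absorbed by the quadratic term in \eqref{E:convex}.
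\end{proof}

We now fix $\kappa\le1/4$ small. From here on constants may depend on $\kappa$, but not on the small parameter $h>0$.

\subsection{The contours}
Let $|\rho(w)|\le\kappa$ and $0\le t\le\kappa$. Write $v=\zeta-w$ and $\av=(|v|^2+h^2)^{1/2}$, and set
$$G_w^t=\{\zeta\in U:\rho(\zeta)-\rho(w)+\kappa\av<t\},\qquad G_w=G_w^0 .$$
On $bG_w^t$ we have $|\rho|\le C_0\kappa$, and the gradient of the defining function is within $\kappa$ of $\nabla\rho$. So $bG_w^t$ is a $C^1$ normal graph over $bD_0$, with uniformly bounded slope, and it depends continuously on $(w,t)$. In particular,
\begin{equation}\label{E:mass}
\int_{bG_w\cap\{\av\ge R\}}\av^{-2n}\,d\sigma\le \frac CR ,\qquad R\ge h .
\end{equation}

We lift $bG_w^t$ to a cycle $\gamma_w^t$ in $\M$ by
$$\zeta\mapsto(\zeta,[\xi]),\qquad \xi=\partial\rho(\zeta)+\kappa\,\frac{\bar v}{\av},$$
and write $\gamma_w=\gamma_w^0$. Since $|v|^2/\av\ge\av-h$, inequality \eqref{E:key} gives
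\begin{equation}\label{E:low}
2\Re\big(\mu\Phi(x,w)\big)\ge t+\kappa\av-2\kappa h,\qquad x\in\gamma_w^t .
\end{equation}
As $\Re\mu\ge1/2$, it follows that
\begin{equation}\label{E:lowh}
|\Phi(x,w)+h|\ge c\av,\qquad x\in\gamma_w^t .
\end{equation}

Now let $D$ be as in \eqref{E:pert}, with $\sup|\varphi|+\operatorname{Lip}(\varphi)\le\kappa/2$. For $\zeta\in\bar G_w$ we have
\begin{equation}\label{E:cone}
(\rho+\varphi)(\zeta)\le(\rho+\varphi)(w)-\tfrac\kappa2\av .
\end{equation}
Hence $\bar G_w\subset D$ for every $w$ in the collar
$$V_h=\{|\rho+\varphi|<\kappa h/4\}$$
of $bD$. If $w\in bD$, then \eqref{E:cone} also gives $\bar G_w\subset\Gamma(w)$, for a fixed large $\beta$.

For $F$ holomorphic in $D$ we may therefore define
\begin{equation}\label{E:Sh}
S_hF(w)=\int_{x\in\gamma_w}F(\zeta)\,\frac{\Theta(P(x,w))}{(\Phi(x,w)+h)^n},\qquad w\in V_h ,
\end{equation}
where the differentials in $\Theta$ are taken in $x$.

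\begin{Prop}\label{P:hol}
The function $S_hF$ is holomorphic in $V_h$ and extends holomorphically to $D\cup V_h$.
\end{Prop}
\begin{proof}
The integrand is a holomorphic $(2n-1)$-form on an open subset of $\M$, and $\dim_{\C}\M=2n-1$. So it is closed.

Fix $w_0\in V_h$ and let $w$ be close to $w_0$. Let $w'$ run over the segment from $w_0$ to $w$. By \eqref{E:lowh} and continuity, the cycles $\gamma_{w'}$ stay in the set where $\zeta\in D$ and $\Phi(\cdot,w)+h\ne0$. By Stokes' theorem we may replace $\gamma_w$ by $\gamma_{w_0}$ in \eqref{E:Sh}. The resulting integral is holomorphic in $w$.

Since $D_0$ is pseudoconvex and $n\ge2$, the boundary $bD_0$ is connected, and so is $V_h$. Hartogs' theorem gives the extension.
\end{proof}

\subsection{The size of the kernel}
For $w\in bD$ put $w_h=w-h\nu(w)$. Then $\rho(w_h)=\rho(w)-2h+O(h^2)$. As $\kappa$ is small, $w_h\in G_w$.

\begin{Prop}\label{P:size}
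Let $w\in bD$ and let $h$ be small. Then:
\begin{itemize}
\item[(1)] there is a function $K$ on $bG_w$, with $|K|\le Ch\av^{-2n}$, such that for every $F$ holomorphic in $D$
$$S_hF(w)=F(w_h)+\int_{bG_w}F\,K\,d\sigma ;$$
\item[(2)] $|S_h1(w)-1|\le Ch$.
\end{itemize}
\end{Prop}
\begin{proof}
Apply \eqref{E:key} with $z=w_h$. Compared with \eqref{E:low}, the right side increases by at least $2h-O(h^2)-2\kappa h|\nu(w)|$. So
$$|\Phi(x,w_h)|\ge c\av,\qquad x\in\gamma_w .$$
We may thus apply (c) on $G_w$ to the map $\zeta\mapsto P(x(\zeta),w_h)$, where $x(\zeta)$ is the lift. This gives
\begin{equation}\label{E:CF}
F(w_h)=\int_{\gamma_w}F(\zeta)\,\frac{\Theta(P(x,w_h))}{\Phi(x,w_h)^n}.
\end{equation}

The lift has derivative $O(\av^{-1})$. Hence on $bG_w$ the numerators in \eqref{E:Sh} and \eqref{E:CF} are $O(\av^{1-n})\,d\sigma$, and they differ by $O(h\av^{1-n})\,d\sigma$. The quantities $\Phi(x,w)+h$ and $\Phi(x,w_h)$ differ by $O(h)$, and both have modulus at least $c\av$. Subtracting \eqref{E:CF} from \eqref{E:Sh} proves (1).

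When $F=1$, the contour is allowed to leave $D$. By \eqref{E:lowh} we can move it from $\gamma_w^0$ to $\gamma_w^\kappa$. On the latter cycle $\av\ge c$, and $|\Phi(x,w)|\ge c$ by \eqref{E:low}. Deleting $h$ from the denominator therefore changes the integral by $O(h)$. Since $w\in G_w^\kappa$, the new integral equals $1$ by (c). This proves (2).
\end{proof}

\subsection{The approximation theorem}
\begin{Thm}\label{T:main}
Let $D_0\subset\Cn$, $n\ge2$, be a bounded strongly pseudoconvex domain of class $C^2$. There is $\epsilon>0$ such that every $\epsilon$-perturbation $D$ of $D_0$ admits linear operators $S_h:\mathcal O(D)\to\Oh$, defined for small $h>0$, with the following properties.
\begin{itemize}
\item[(1)] $|S_hF|\le C\,\N F$ on $bD$.
\item[(2)] If $F\in\Hp(D)$, $0<p<\infty$, then $S_hF\to\dot F$ almost everywhere and in $L^p(bD)$ as $h\to0$.
\item[(3)] If $F\in A(D)$, then $S_hF\to F$ uniformly on $\bar D$.
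\end{itemize}
In particular, $\Oh$ is dense in $A(D)$ and in $\hp(bD)$ for every $0<p<\infty$.
\end{Thm}
\begin{proof}
Choose $\epsilon$ so that $C\epsilon\le\kappa/2$ in \eqref{E:pert}. By Proposition \ref{P:hol}, $S_h$ takes values in $\Oh$. Since $\bar G_w\subset\Gamma(w)$, assertion (1) follows from Proposition \ref{P:size} and from \eqref{E:mass} with $R=h$.

Suppose that $\N F(w)<\infty$ and that $\dot F(w)$ exists. Apply Proposition \ref{P:size} to $F-\dot F(w)$, and split the integral at $\av=R$. For $h\le R$ this gives
$$|S_hF(w)-\dot F(w)|\le C\sup_{\zeta\in\Gamma(w),\ |\zeta-w|\le CR}|F(\zeta)-\dot F(w)|+\frac{Ch}R\,\N F(w).$$
Let $h\to0$ and then $R\to0$. We obtain convergence at $w$, and (2) follows from (1) by dominated convergence.

If $F\in A(D)$, the same inequality gives uniform convergence on $bD$. The maximum principle then gives (3).
\end{proof}

The number $\epsilon$ must depend on $D_0$. Indeed, the worm domains of \cite{DF} are smooth limits of strongly pseudoconvex domains, and the approximation of $A(D)$ fails on them when the winding is large.

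Every strongly pseudoconvex $C^1$ domain becomes a smooth one when its defining function is mollified. So the conclusions of Theorem \ref{T:main} hold on a $C^1$-open dense set of such domains, in every dimension.

\section{Density without a smallness assumption}\label{S:rough}

In this section $D$ is strongly pseudoconvex of class $C^{1,\alpha}$, with $\rho$ as in Section \ref{SS:domains}. Put $D_t=\{\rho<t\}$ for small $t>0$. For $2\le p\le\infty$ set
$$\gamma=\frac12-(n-1)\Big(1-\frac2p\Big)\Big(\frac1{1+\alpha}-\frac12\Big).$$
When $\alpha\ge1-2/n$, we have $\gamma\ge0$ for all these $p$.

\subsection{An estimate at one scale}
For small $h>0$ let $\Omega=D_{2h}$ and $m=3-\rho/h$. Thus $m\ge1$ on $\Omega$.

\begin{Prop}\label{P:scale}
For each smooth bounded $\deebar$-closed $(0,1)$-form $\omega$ on $\Omega$ there is a solution of $\deebar u=\omega$ on $\Omega$ with
$$\|u\|_{L^p(D_h)}\le Ch^\gamma\,\|m^{n+2}\omega\|_{L^p(\Omega)} .$$
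The constant is independent of $h$.
\end{Prop}
\begin{proof}
We use H\"ormander's theorem \cite{Ho} in the following form. Suppose $i\partial\deebar\phi\ge\lambda\, i\partial\deebar|z|^2$ on $\Omega$, with $\lambda$ positive and continuous. Then there is a solution with
$$\int|u|^2e^{-\phi}\le2\int|\omega|^2\lambda^{-1}e^{-\phi}.$$
Let $W>0$ be such that $-\log W$ is plurisubharmonic. For $\phi=-\log(Wm)$ we may take $\lambda=c/(hm)$, by (i). So some solution satisfies
\begin{equation}\label{E:Hor}
\int_\Omega|u|^2W\le Ch\int_\Omega|\omega|^2m^2W .
\end{equation}
With $W=1$ this settles the case $p=2$. Assume now that $p>2$, and put $q=(1-2/p)^{-1}$.

\smallskip
We first cover $D_h$ by polydiscs. Let $s=h^{1/(1+\alpha)}$, and divide $\Cn$ into cubes of side $cs$, with $c$ small. Near a cube that meets $D_h$, the function $\rho$ differs by $O(ch)$ from an affine function with bounded gradient. If $\alpha=0$ we take this affine function to be constant.

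Choose a unit vector $e$ such that the affine function is constant in the directions complex orthogonal to $e$. Cover the cube by a lattice, in the direction $\C e$, of polydiscs with radius comparable to $ch$ along $e$ and to $cs$ in the other directions. Keeping only those that are needed, we obtain finitely many polydiscs $Q_i$ such that:
\begin{itemize}
\item the $\frac12Q_i$ cover $D_h$, and $2Q_i\subset\Omega$;
\item the $Q_i$ have bounded overlap and a common volume $V\approx h^2s^{2n-2}$.
\end{itemize}

For a solution $u$ let $A_i(u)$ be the mean of $|u|^2$ on $Q_i$. Rescale $Q_i$ to the unit polydisc and apply the Bochner--Martinelli formula with a cutoff. This gives
$$\|u\|_{L^p(Q_i/2)}\le CV^{1/p}A_i(u)^{1/2}+Cs\|\omega\|_{L^p(Q_i)} .$$
Summing over $i$, we find
\begin{equation}\label{E:cells}
\|u\|_{L^p(D_h)}\le CV^{1/p}\|(A_i(u))\|_{\ell^{p/2}}^{1/2}+Cs\|\omega\|_{L^p(\Omega)} .
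\end{equation}

\smallskip
Let $\tau_i\ge0$ with $\sum\tau_i^q=1$. Take the function $\mathcal G$ of Lemma \ref{L:green} with $c_i=\tau_i^{q/n}$, and put $W=(-\mathcal G)^{n/q}$. Then $-\log W$ is plurisubharmonic, $W\ge c\tau_i$ on $Q_i$, and
$$\|Wm^{-2n-2}\|_{L^q(\Omega)}\le Ch^{(n+1)/q}.$$
By \eqref{E:Hor}, bounded overlap and H\"older's inequality, some solution satisfies
\begin{equation}\label{E:dual}
\sum_i\tau_iA_i(u)\le B:=CV^{-1}h^{1+(n+1)/q}\,\|m^{n+2}\omega\|_{L^p(\Omega)}^2 .
\end{equation}

This solution depends on $(\tau_i)$. However, the vectors that dominate $(A_i(u))$ for some solution $u$ form a convex set. If this set missed the open $\ell^{p/2}$ ball of radius $2B$, a separating functional would give a sequence $(\tau_i)$ contradicting \eqref{E:dual}. So one solution has $\|(A_i(u))\|_{\ell^{p/2}}\le2B$.

Finally,
$$V^{2/p-1}h^{1+(n+1)/q}\approx h\,(h/s^2)^{(n-1)/q}=h^{2\gamma},\qquad s\le h^{1/2}\le h^\gamma .$$
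The proposition now follows from \eqref{E:cells}.
\end{proof}

\subsection{The density theorem}
\begin{Thm}\label{T:rough}
Let $D\subset\Cn$ be strongly pseudoconvex of class $C^{1,\alpha}$, $0\le\alpha\le1$.
\begin{itemize}
\item[(1)] If $\alpha\ge1-2/n$, then $\Oh$ is dense in $A(D)$.
\item[(2)] If $2\le p<\infty$ and $(n-1)(1-2/p)(1-\alpha)\le1+\alpha$, then $\Oh$ is dense in $\hp(bD)$. This covers all $2\le p<\infty$ when $\alpha\ge1-2/n$.
\end{itemize}
\end{Thm}
\begin{proof}
We treat (1) as the case $p=\infty$. In both cases the hypothesis says that $\gamma\ge0$. Let $F$ belong to $A(D)$ or to $\Hp(D)$, respectively.

Take a partition of unity $\chi_0,\dots,\chi_J$ near $\bar D$. We require that $\chi_0$ be supported in $D$, and that (ii) hold near the support of $\chi_j$ with a vector $\nu_j$, for $j\ge1$. Put $\nu_0=0$ and $L=n+3$, and define on $\Omega$
$$TF=\sum_j\chi_jE_jF,\qquad E_jF(z)=\sum_{l=1}^L(-1)^{l+1}\binom Ll F(z+3lh\nu_j).$$
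All the points of evaluation satisfy $\rho\le-h$. The coefficients sum to $1$, and they are chosen so that $F-E_jF$ is a difference of order $L$.

As $h\to0$ we have $TF\to\dot F$ in $L^p(bD)$. This follows from uniform continuity if $p=\infty$, and from dominated convergence otherwise. Moreover,
$$\omega:=\deebar TF=\sum_{j,k}\chi_k\,(E_jF-E_kF)\,\deebar\chi_j .$$

We claim that
\begin{equation}\label{E:small}
\|m^{n+2}\omega\|_{L^p(\Omega)}=o(h^{1/p}).
\end{equation}
Let $H=|\rho||\nabla F|$. For $z\in\Omega$ put $t=hm(z)$ and
$$\Lambda(z)=\{y\in D:|y-z|\le Ct,\ -\rho(y)\ge t/C\}.$$
Then
\begin{equation}\label{E:point}
|\omega(z)|\le Cm(z)^{-L}\sup_{\Lambda(z)}H .
\end{equation}
To verify this when $m(z)\ge6$, note that $-\rho(z)\ge t/2$, and bound the differences $F-E_jF$ by Cauchy's estimates on balls of radius $ct$. When $m(z)\le6$, any two points of evaluation are joined by a segment of length $O(h)$ on which $-\rho\ge h$. We then integrate $\nabla F$ along these segments.

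If $F\in A(D)$, then $H$ is bounded and tends to $0$ at $bD$. So \eqref{E:point} gives \eqref{E:small}.

Let $p<\infty$. On a fixed compact subset of $D$ we have $m^{n+2}|\omega|=O(h)$, which is acceptable. Near $bD$ use the coordinates $z=w+y\nu_j$, with $w\in bD$ and $y$ real. There $t\approx h+|y|$, and $\Lambda(z)\subset\Gamma(w)$ for large $\beta$. Put
$$H^*_R(w)=\sup\{H(\zeta):\zeta\in\Gamma(w),\ |\zeta-w|\le R\}.$$
By \eqref{E:point} and the substitution $y\mapsto hy$, this region contributes to $\|m^{n+2}\omega\|_p^p$ at most
$$Ch\int_{bD}\int_{\mathbb R}\frac{H^*_{Ch(1+|y|)}(w)^p}{(1+|y|)^p}\,dy\,d\sigma(w).$$
By Cauchy's estimates, $H^*_R$ is dominated by a maximal function of $F$ with a larger aperture. Also $H^*_R\to0$ as $R\to0$ wherever $F$ has a non-tangential limit. Dominated convergence gives \eqref{E:small}.

Let $u$ be the solution from Proposition \ref{P:scale}. Then $TF-u$ is holomorphic on $\Omega\supset\bar D$, and $\|u\|_{L^p(D_h)}=o(h^{1/p})$. For $p=\infty$ this completes the proof.

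For $p<\infty$, apply the interior $W^{1,p}$ estimate for $\deebar$ and the trace theorem on balls of radius $ch$ centered on $bD$. Summing over these balls gives
$$\|u\|_{L^p(bD)}\le Ch^{-1/p}\big(\|u\|_{L^p(D_h)}+h\|\omega\|_{L^p(D_h)}\big)\to0 .$$
Hence $TF-u\to\dot F$ in $L^p(bD)$.
\end{proof}

\section{Further results}\label{S:further}

We now show that the $L^p$ theorem of \cite{LS2} has no counterpart for the domains considered above. Let $\varpi$ be a concave modulus of continuity with $\varpi(t)/t\to\infty$ as $t\to0$. For example, $\varpi(t)$ may behave like $t\log(1/t)$ near $0$.

\begin{Thm}\label{T:szego}
For each $n\ge2$ there is a strongly pseudoconvex domain $D\subset\Cn$, with $\nabla\rho$ of modulus of continuity $O(\varpi)$, whose Cauchy--Szeg\H o projection is unbounded on $L^p(bD)$ for every $p\in(1,\infty)$, $p\neq2$.
\end{Thm}
\begin{proof}
Write $z=(z',z_n)$ and $k=n-1$. Define numbers tending to $0$ by
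$$c_j=\tfrac12\exp\Big(-1-\frac k2\sum_{i<j}\tau_i^{-2}\Big),\qquad \tau_j=e^{-1/c_j},\qquad j\ge1 .$$
For increasing integers $\lambda_j\ge2$ put
$$\phi_j(z')=\frac k{2\lambda_j}\log\Big(1+\frac{\lambda_j|z'|^2}{\tau_j^2}\Big).$$
These functions are plurisubharmonic. They satisfy $|\nabla\phi_j|\le C_j\lambda_j^{-1/2}$ and $|\nabla^2\phi_j|\le C_j$, where $C_j$ depends only on $\tau_j$ and $n$.

By the hypothesis on $\varpi$, we can choose $\lambda_j$ so large that, on $\{|z'|\le2\}$:
\begin{itemize}
\item $|\nabla\phi_j|\le2^{-j}$, and $\nabla\phi_j$ has modulus of continuity $2^{-j}\varpi$;
\item $\lambda_i\phi_j\le2^{-j}$ for all $i<j$.
\end{itemize}
Set $\phi=\sum\phi_j$ and
$$\rho=|z'|^2+|z_n|^2e^{2\phi(z')}-1,\qquad D=\{\rho<0\}.$$
The complex Hessian of $\rho$ at a vector $Z$ is at least
$$|Z'|^2+e^{2\phi}|Z_n+2z_n\,\partial\phi\cdot Z'|^2\ge c|Z|^2$$
in the sense of distributions. The radial derivative of $\rho$ is positive on $bD$. So $D$ is a strongly pseudoconvex complete Reinhardt domain of the required class. In the coordinates $(z',\arg z_n)$ on $bD$, the measure $d\sigma$ is comparable to Lebesgue measure.

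Fix $j$, write $\lambda=\lambda_j$ and $\tau=\tau_j$, and let $f=z_n^\lambda$. Average over the torus against the character of $f$. This operation is a contraction on $L^p(bD)$ and commutes with $\mathcal S$. It maps $\mathcal H^2(bD)$ onto $\C f$, as one sees by dilating and expanding in monomials. Its composition with $\mathcal S$ is therefore the orthogonal projection onto $\C f$. Consequently,
\begin{equation}\label{E:test}
\|\mathcal S\|_{L^p\to L^p}\ge\frac{\|f\|_p\|f\|_{p'}}{\|f\|_2^2}.
\end{equation}

On $bD$ we have $|f|=(1-|z'|^2)^{\lambda/2}e^{-\lambda\phi}$. Put $\zeta=\lambda^{1/2}z'$ and
$$R(\zeta)=e^{-\lambda\phi_j}=\tau^k(\tau^2+|\zeta|^2)^{-k/2}.$$
For $i<j$ we have $\lambda\phi_i\le\frac k2\tau_i^{-2}|\zeta|^2$, while $\sum_{i>j}\lambda\phi_i\le1$. Hence
$$|f|\le R(\zeta)e^{-|\zeta|^2/2}\quad\text{on }bD,\qquad |f|\ge c_jR(\zeta)\quad\text{for }|\zeta|\le1 .$$

Let $p>2$. Integrate over $|\zeta|\le\tau$ for $\|f\|_p$, and over $1/2\le|\zeta|\le1$ for $\|f\|_{p'}$. We obtain
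\begin{gather*}
\|f\|_p\gtrsim c_j\lambda^{-k/p}\tau^{2k/p},\qquad
\|f\|_{p'}\gtrsim c_j\lambda^{-k/p'}\tau^k,\\
\|f\|_2^2\lesssim\lambda^{-k}\tau^{2k}\log(1/\tau).
\end{gather*}
Since $c_j=1/\log(1/\tau)$, the right side of \eqref{E:test} is at least
$$c\,\tau^{-k(1-2/p)}\big(\log(1/\tau)\big)^{-3}.$$
This tends to infinity with $j$. The case $p<2$ follows because $\mathcal S$ is self-adjoint.
\end{proof}

\section{Appendix}

We keep the notation $\Omega=D_{2h}$ and $m=3-\rho/h$ of Section \ref{S:rough}. The domain $\Omega$ is hyperconvex, with exhaustion function $\rho-2h$. We need two results.

\smallskip
(d) {\em Multipole Green functions} \cite{Le}. Given distinct points $z_i\in\Omega$ and weights $c_i>0$, finite in number, there is a negative plurisubharmonic function $\mathcal G$ that is continuous off the poles and tends to $0$ at $b\Omega$. It satisfies $\mathcal G=c_i\log|z-z_i|+O(1)$ near $z_i$, and
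$$(dd^c\mathcal G)^n=(2\pi)^n\sum_ic_i^n\delta_{z_i}.$$

(e) {\em B\l ocki's inequality} \cite{Bl}. Let $v,w\le0$ be bounded plurisubharmonic functions on $\Omega$, with $v\to0$ at $b\Omega$. Then
$$\int_\Omega|v|^n(dd^cw)^n\le n!\,\|w\|_\infty^n\int_\Omega(dd^cv)^n .$$

\begin{Lem}\label{L:green}
Let $Q_i$ be finitely many polydiscs, each in its own unitary coordinates, with $2Q_i\subset\Omega$. Let $c_i\ge0$ be not all zero. There is a negative plurisubharmonic function $\mathcal G$ on $\Omega$ such that $\mathcal G\le-c_i\log2$ on $Q_i$ and
$$\int_\Omega|\mathcal G|^nm^{-2n-1}\,dV\le Ch^{n+1}\sum_ic_i^n .$$
\end{Lem}
\begin{proof}
Take $\mathcal G$ from (d), with poles at the centers of the $Q_i$. We discard zero weights, and keep the largest weight when centers coincide. The maximum principle, applied on each complex line through the center of $2Q_i$, gives $\mathcal G\le-c_i\log2$ on $Q_i$.

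Let $\rho_\delta$ be a mollification of $\rho$, and put $m_\delta=3-\rho_\delta/h$. For small $\delta$, the function $w=1/m_\delta-2$ takes values in $[-2,0]$ on $\Omega$. It is a convex increasing function of $\rho_\delta$, with first derivative $h^{-1}m_\delta^{-2}$ and second derivative $2h^{-2}m_\delta^{-3}$. By (i),
$$(dd^cw)^n\ge c\,h^{-n-1}m_\delta^{-2n-1}\big(hm_\delta+|\nabla\rho_\delta|^2\big)\,dV .$$
The factor in parentheses is bounded below. Near $bD$ this follows from (ii), and elsewhere from $hm_\delta\ge-\rho_\delta\ge c$.

Apply (e) with $v=\max(\mathcal G,-l)$. This function agrees with $\mathcal G$ near $b\Omega$, so it has the same total Monge--Amp\`ere mass, which is at most $(2\pi)^n\sum c_i^n$. Letting $\delta\to0$ and then $l\to\infty$ completes the proof.
\end{proof}

\end{document}
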